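\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Kdim}{\operatorname{K.dim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Monolithic modules over generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest Krull dimension of a finitely generated essential extension of a simple module over a generalized Weyl algebra with affine commutative base ring. This is done for all infinite-dimensional simple modules, and in characteristic zero for all simple modules. In characteristic zero, or over an uncountable field, all such extensions are Artinian exactly when all primitive factors have Krull dimension at most one. These results extend those of Carvalho and Musson on down-up algebras.
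\end{abstract}
\maketitle

\section{Introduction}

Our subject is a finiteness condition on a Noetherian ring $A$:
\begin{center}
$(\diamond)$\quad Finitely generated essential extensions of simple left $A$-modules are Artinian.
\end{center}
The extensions in question are the finitely generated \emph{monolithic} modules. Jategaonkar \cite{J} established $(\diamond)$ for fully bounded Noetherian rings, and Dahlberg \cite{D} for $U(\mathfrak{sl}_2)$. The first counterexamples are due to Musson, who in \cite{M1} obtained finitely generated monolithic modules of every finite Krull dimension.

For the down-up algebras $A(\alpha,\beta,\gamma)$ of Benkart and Roby \cite{BR}, the study of $(\diamond)$ began in \cite{CLP}. Carvalho and Musson \cite{CM} proved that, when $\beta\neq0$, the condition holds if and only if the roots of $X^2-\alpha X-\beta$ are roots of unity. They had to exclude one family, which Musson \cite{M2} later settled in characteristic zero. In another direction, Brown, Carvalho and Matczuk considered skew polynomial rings $R[x;\sigma]$, with $R$ commutative and affine over a field that is uncountable or of characteristic zero. Such a ring satisfies $(\diamond)$ if and only if its simple modules are finite-dimensional, see \cite[Theorem 6.1]{BCM1} and \cite[Theorem 2.7]{BCM2}.

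Both families are best viewed within a larger one. Let $K$ be a field, $R$ an affine commutative $K$-algebra, $\sigma$ a $K$-automorphism of $R$, and $a\in R$. The \emph{generalized Weyl algebra} $A=R(\sigma,a)$ of Bavula \cite{Ba} is generated over $R$ by $x,y$ with relations
$$xb=\sigma(b)x,\qquad by=y\sigma(b)\quad(b\in R),\qquad yx=a,\qquad xy=\sigma(a).$$
Noetherian down-up algebras arise when $R$ is a polynomial ring in two variables and $\sigma$ is affine linear \cite{KMP}. Taking $a=1$ gives the skew Laurent rings, and $R[x;\sigma]$ is a factor of $R(\sigma,0)$. We place no restriction on $R$, $\sigma$ or $a$.

\begin{theorem}\label{main}
If $A=R(\sigma,a)$ satisfies $(\diamond)$, then every primitive factor ring of $A$ has Krull dimension at most one. The converse holds if $K$ has characteristic zero, or is uncountable, or is algebraic over a finite field.
\end{theorem}

This comes from a sharper result about individual simple modules. For a module $G$, let $\kappa(G)$ be the supremum of the Krull dimensions of its finitely generated submodules. Write $E(V)$ for the injective hull of $V$. Thus $(\diamond)$ says that $\kappa(E(V))=0$ for every simple module $V$.

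\begin{theorem}\label{formula}
Let $V$ be a simple module over $A=R(\sigma,a)$, and let $I$ be the largest $\sigma$-stable ideal of $R$ with $IV=0$.
\begin{itemize}
\item[(a)] If $V$ is infinite-dimensional, then
$$\kappa(E(V))=\Kdim(A/\ann V)-1=\Kdim(A/IA)-1.$$
\item[(b)] If $V$ is finite-dimensional and $a$ is not regular modulo $I$, then $E(V)$ is locally finite-dimensional.
\item[(c)] If $V$ is finite-dimensional and $a$ is regular modulo $I$, then
$$\kappa(E(V))\leq\Kdim(A/IA)-1,$$
with equality if $K$ has characteristic zero.
\end{itemize}
\end{theorem}

The number $\Kdim(A/IA)$ can be read off from the action of $\sigma$ on the maximal ideals of $R/I$, see Theorem \ref{BVO}. Theorem \ref{formula} appears to be new even for down-up algebras. For instance, the trivial module of a down-up algebra can have a cyclic essential extension of Krull dimension two (Example \ref{trivial}). So the question in \cite[Section 5(c)]{M2} has a negative answer within this class.

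As an application we treat the generalized down-up algebras of Cassidy and Shelton \cite{CS}. For $f\in K[h]$ and $r,s,\gamma\in K$, the algebra $L(f,r,s,\gamma)$ has generators $d,u,h$ and relations
$$dh=(rh-\gamma)d,\qquad hu=u(rh-\gamma),\qquad du-sud+f(h)=0.$$
It is Noetherian when $rs\neq0$, and $L(h,r,s,\gamma)=A(r+s,-rs,\gamma)$. The root of unity criterion survives, with one family of exceptions.

\begin{theorem}\label{gdu}
Let $K$ be any field and $rs\neq0$. Then $L(f,r,s,\gamma)$ satisfies $(\diamond)$ if and only if $r$ and $s$ are roots of unity and the following is not the case:
\begin{equation}\label{exc}
\operatorname{char}K=0,\qquad r=1,\qquad\gamma\neq0,\qquad f\in(s-1)K.
\end{equation}
\end{theorem}

One case is left open. In positive characteristic a regular element $a$ may vanish infinitely often on both halves of a dense orbit, and for such orbits we do not know whether equality holds in Theorem \ref{formula}(c). This is the only reason for the hypothesis on $K$ in Theorem \ref{main}.

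Instead of writing down monolithic modules, we use the divisibility of injective modules to find one fixed module, the total quotient ring of $R/I$, as a subfactor of $E(V)$. Some ingredients have earlier sources. The module $A/A(x-1)$ is used in \cite{M2,BCM1}, and the Artin--Rees property plays a similar role in \cite{BCM1}. Step 2 in the proof of Theorem \ref{tf} is a form of Hall's generic freeness argument \cite{H}.

\section{Preliminaries.}

Put $z_n=x^n$ and $z_{-n}=y^n$ for $n\geq0$. The algebra $A$ is Noetherian and $\Z$-graded, and the $z_n$ form a basis of $A$ as a left and as a right $R$-module \cite{Ba}. We have $z_nb=\sigma^n(b)z_n$ for $b\in R$, and
\begin{equation}\label{prod}
y^nx^n=a\sigma^{-1}(a)\cdots\sigma^{1-n}(a),\qquad x^ny^n=\sigma(a)\sigma^2(a)\cdots\sigma^n(a).
\end{equation}
Interchanging $x$ and $y$ identifies $A$ with $R(\sigma^{-1},\sigma(a))$; this is what we mean by \emph{symmetry}. Since $x^{n+1}y\in Rx^n$, the elements of a module killed by a power of $x$ form a submodule, the \emph{$x$-torsion} submodule. Note that $\kappa$ does not increase on passing to a subfactor.

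An ideal $J$ of $R$ is \emph{stable} if $\sigma(J)=J$. As $R$ is Noetherian, either inclusion suffices. In this case $JA=AJ$, and $A/JA$ is a generalized Weyl algebra over $R/J$. For a prime $P$ of $R$ set
$$P_n=\sigma^n(P),\qquad P^\dagger=\bigcap_{n\in\Z}P_n.$$
We call $P$ \emph{periodic} if $P_n=P$ for some $n>0$. Otherwise no $P_n$ contains another. A \emph{break} of $P$ is an integer $n$ with $a\in P_n$.

\begin{theorem}[{\cite[Theorem 1.2]{BVO}}]\label{BVO}
Let $\ell=\Kdim R$. If some maximal ideal of height $\ell$ is periodic or has infinitely many breaks, then $\Kdim A=\ell+1$. Otherwise $\Kdim A=\ell$.
\end{theorem}

\begin{lemma}\label{SML}
Suppose that $\operatorname{char}K=0$. If $\m$ is a maximal ideal of $R$ and $a$ is regular modulo $\m^\dagger$, then $\m$ has finitely many breaks.
\end{lemma}
\begin{proof}
By Bell's Skolem--Mahler--Lech theorem \cite{Be}, in the form given in \cite{BL}, for any ideals $J,J'$ of $R$ the set $\{n:\sigma^n(J)\supseteq J'\}$ is the union of a finite set and finitely many doubly infinite arithmetic progressions. If the breaks included a progression of difference $k$, then $a\sigma(a)\cdots\sigma^{k-1}(a)$ would lie in $\m^\dagger$. This is impossible, since each factor is regular modulo $\m^\dagger$.
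\end{proof}

\begin{lemma}\label{PI}
A finitely generated monolithic $A$-module $M$ is finite-dimensional in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is killed by a power of a stable ideal $J$, and $\sigma$ has finite order on $R/J$.
\item[(b)] $M$ is killed by a power of $x$ and by a power of $y$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\sigma^n=1$ on $R/J$, then $A/JA$ is a finite module over the subring generated by $R/J$, $x^n$ and $y^n$, which is commutative by \eqref{prod}. In case (b), $A/\ann M$ is a finite $R$-module. Either way $A/\ann M$ is an affine Noetherian PI algebra. It is therefore fully bounded, and its simple modules are finite-dimensional \cite[Chapter 13]{MR}. Now apply \cite{J}.
\end{proof}

\begin{lemma}\label{types}
Let $V$ be a simple $A$-module and $Q$ an associated prime of the $R$-module $V$. Then $Q^\dagger$ is the largest stable ideal killing $V$, and $Q$ is periodic or maximal.
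\end{lemma}
\begin{proof}
Let $Q=\ann_Rv$. Then $Q^\dagger V=AQ^\dagger v=0$, and the first assertion follows. Suppose that $Q$ is not periodic and $b\in R\setminus Q$. Write $v=\sum b_nz_nbv$ with $b_n\in R$. Then $(1-b_0b)v$ is killed by a product of ideals $Q_n$ with $n\neq0$. This product is not contained in $Q$, so $1-b_0b\in Q$.
\end{proof}

\begin{lemma}\label{verma}
Let $\m$ be a non-periodic maximal ideal. Then $A/A\m$ has a unique simple factor $V(\m)$. This factor is infinite-dimensional if and only if $\m$ has no break $n\geq0$ or has no break $n<0$. If $\m$ has infinitely many breaks, then $A/A\m$ is not Artinian.
\end{lemma}
\begin{proof}
The component of $A/A\m$ of degree $n$ is isomorphic to $R/\m_n$, so all submodules are graded. The element $x$ maps degree $n$ onto degree $n+1$, unless $n$ is a negative break. The element $y$ maps degree $n+1$ onto degree $n$, unless $n$ is a non-negative break. In these exceptional cases the map is zero. So each break $n\geq0$ gives a submodule made up of the degrees $>n$, and each break $n<0$ gives one made up of the degrees $\leq n$. The sum of these is the unique maximal submodule.
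\end{proof}

We say that $R$ is \emph{$\sigma$-prime} if it is reduced and $\sigma$ permutes its minimal primes transitively. This holds for $R/Q^\dagger$ whenever $Q$ is prime. \emph{For the rest of this section, and in Sections \ref{quot} and \ref{simple}, assume that $R$ is $\sigma$-prime with $N$ minimal primes, and that $\ell=\Kdim R\geq1$.} Then every maximal ideal has height $\ell$, and every non-zero stable ideal contains a regular element. By \eqref{prod},
\begin{equation}\label{nil}
x^Ny^N=y^Nx^N=0\quad\text{if $a$ is not regular.}
\end{equation}

Let $F$ be the total quotient ring of $R$, a product of $N$ fields. The \emph{rank} of an $R$-module $M$ is the length of $F\otimes_RM$ over $F$. Let $B=F[x^{\pm1};\sigma]$, a prime Noetherian ring. There is a homomorphism $A\to B$ fixing $R$ and $x$ and sending $y$ to $ax^{-1}$. Denote its image by $A'$. Recall that a module is \emph{singular} if each of its elements has essential annihilator.

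\begin{lemma}\label{order}
\begin{itemize}\item[{}]
\item[(a)] The ring $A'$ is prime and not Artinian. If $a$ is regular then $A'=A$. Any $A$-module on which $x$ acts injectively is an $A'$-module.
\item[(b)] If $\sigma$ has infinite order, every non-zero ideal of $A'$ contains an element $cx^m$ with $c\in R$ regular and $m\geq0$.
\item[(c)] A finitely generated $A'$-module is singular if and only if it has finite rank. Simple $A'$-modules are singular.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The ring $B$ is the localization of $A'$ at the elements $cx^m$, so $A'$ is prime. It is not Artinian because $x-1$ is a regular non-unit of $B$. If $\xi$ lies in the kernel of $A\to B$, then $x^m\xi\in R[x;\sigma]$ for large $m$, and so $x^m\xi=0$. This gives the other two assertions, since $y^mx^m$ is regular in $A$ when $a$ is regular.

(b) Here $B$ is simple \cite[1.8.5]{MR}, and ideals of $A'$ localize to ideals of $B$ \cite[2.1.16]{MR}.

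(c) Put $C=FA'\subseteq B$. We must show that a left ideal $J$ of $C$ is essential if and only if $C/J$ has finite length over $F$. A non-zero left ideal has infinite length, as one sees by multiplying by powers of $x$. This gives one implication.

Conversely let $J$ be essential, and let $e$ be a primitive idempotent of $F$. Multiplying a non-zero element of $J\cap Ce$ on the left by $ex^i$, for a suitable large $i$, we get a non-zero element of $J$ in $eF[x^N;\sigma^N]$. This is a skew polynomial ring over a field. Either $C=B$, or by \eqref{nil} the $F$-module $C/F[x;\sigma]$ has finite length. In both cases the division algorithm shows that $Ce/(J\cap Ce)$ has finite length. Summing over $e$ gives the other implication.

Finally, a prime Noetherian ring that is not Artinian has zero socle, so its maximal left ideals are essential.
\end{proof}

\section{The Total Quotient Ring.}\label{quot}

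We make $F$ an $A$-module by letting $x$ act as $\sigma$ and $y$ as $a\sigma^{-1}$. Then $R$ is a submodule, and the submodules of $R$ are the stable ideals.

\begin{prop}\label{find}
Let $G$ be a factor of an injective $A$-module. Suppose that there are $w\in G$ and a non-periodic prime $P$ such that $P^\dagger=0$ and $\ann_R(x^nw)=P_n$ for all $n\geq0$. Then $F$ is a subfactor of $G$.
\end{prop}
\begin{proof}
The element $x-1$ and the regular elements of $R$ have zero left annihilator in $A$, so they act surjectively on $G$. Choose $v\in G$ with $(x-1)v=w$. The image $\bar v$ of $v$ in $G/Aw$ satisfies $x\bar v=\bar v$ and $y\bar v=a\bar v$. In particular $J=\ann_R\bar v$ is stable.

We claim that $J=0$. Since $Jv$ is a finitely generated $R$-submodule of $Aw$, it is killed by $\mathfrak a=\prod_{|n|\leq m}P_n$ for some $m$. Put $k=2m+2$. Then $J\mathfrak a$ kills $v$ and $J\sigma^k(\mathfrak a)$ kills $x^kv$. Also
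$$x^kv-v=w+xw+\cdots+x^{k-1}w.$$
Solving for $x^{m+1}w$, we see that this element is killed by
$$J\,\mathfrak a\,\sigma^k(\mathfrak a)\prod_{0\leq i<k,\ i\neq m+1}P_i.$$
This is the product of $J$ and ideals $P_n$ with $n\neq m+1$. Hence $J\subseteq P_{m+1}$, and so $J\subseteq P^\dagger=0$.

Now factor out from $G/Aw$ the submodule of elements killed by a regular element of $R$. The regular elements of $R$ act bijectively on the result, which is therefore an $F$-module. By the claim, the $F$-span of the image of $\bar v$ is an $A$-submodule isomorphic to $F$.
\end{proof}

\begin{prop}\label{size}
Suppose that $R$ has a non-periodic prime of height one and, if $\ell\geq2$, that every maximal ideal contains such a prime. Then $\kappa(F)\geq\Kdim A-1$.
\end{prop}
\begin{proof}
\emph{Step 1: The case where $\ell=1$ and $a$ is regular.} We can assume that $\Kdim A=2$. Only finitely many maximal ideals contain $a$, so by Theorem \ref{BVO} there is a periodic maximal ideal $\n$. The powers of $\n^\dagger$ form a strictly descending chain of submodules of $R$, so $\kappa(F)\geq1$. From now on we exclude this case.

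\emph{Step 2: The modules $Y(P)$.} Let $T=R[x^{\pm1};\sigma]$, which contains $A'$. For a prime $P$, let $Y(P)=A/AP$ if $a$ is regular, and let $Y(P)$ be the image of $A'$ in $T/TP$ otherwise. Suppose that $P\subsetneq P'$ and $t\in P'\setminus P$. Right multiplication by $t$ is an injective endomorphism of $Y(P)$, and its cokernel maps onto $Y(P')$. The chain of submodules $Y(P)t^j$ then shows that $\Kdim Y(P)>\Kdim Y(P')$. Hence, if $P$ has height one and lies in a maximal ideal $\n$,
\begin{equation}\label{chain}
\Kdim Y(P)\geq\ell-1+\Kdim Y(\n).
\end{equation}

\emph{Step 3: There is a maximal ideal $\n$, containing a non-periodic prime $P$ of height one, such that $\Kdim Y(\n_j)\geq\Kdim A-\ell$ for all $j$.} This is clear if $\Kdim A=\ell$, so let $\Kdim A=\ell+1$. We need the modules $Y(\n_j)$ to be non-Artinian.

If $a$ is not regular, this holds for every $\n$. Indeed, by \eqref{nil} the image of $Ax^m$ in $Y(\n)$ lies in degrees $>m-N$, and it is non-zero.

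If $a$ is regular, then $\ell\geq2$, and we take $\n$ as in Theorem \ref{BVO}. If $\n$ is not periodic we apply Lemma \ref{verma}. If $\n$ is periodic, then $Y(\n_j)$ is infinite-dimensional, while its simple subfactors are finite-dimensional by Lemma \ref{PI}(a). So it does not have finite length.

\emph{Step 4: Conclusion.} If $a$ is regular, then it lies in only finitely many primes of height one, so $P$ has finitely many breaks. After applying a power of $\sigma$ to $P$ and $\n$, we can assume that $P$ has no negative break. Since $y^n$ maps to $x^{-n}\sigma(a)\cdots\sigma^n(a)$, the map $A/AP\to T/TP$ is then injective. So $Y(P)$ embeds in $T/TP$ whether or not $a$ is regular.

Choose a regular element $g\in P$. As $P$ is minimal over $g$, some $w\in g^{-1}R/R$ has annihilator $P$. Now $F/R$ is a $T$-module, and the $R$-modules $Rx^nw\cong R/P_n$ for $n\in\Z$ have distinct associated primes, so their sum is direct. Thus $T/TP$ embeds in $F/R$. The result follows from \eqref{chain} and Step 3.
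\end{proof}

\section{Weight Modules and Torsion-free Modules.}\label{simple}

We now apply Section \ref{quot} to the two kinds of simple module allowed by Lemma \ref{types}.

\begin{theorem}\label{wt}
Let $\m$ be a non-periodic maximal ideal with $\m^\dagger=0$, whose set of breaks is bounded above or bounded below. Put $V=V(\m)$. Then $a$ is regular and $\kappa(E(V))\geq\Kdim A-1$. If $V$ is infinite-dimensional, it is faithful.
\end{theorem}
\begin{proof}
If $a$ were not regular, then by \eqref{prod} and \eqref{nil} any $N$ consecutive integers would include a break. So $a$ is regular. By symmetry we can assume that there is no break $n\geq n_0$. Put $P=\m_{n_0}$.

\emph{Step 1: $F$ is a subfactor of $E(V)$.} The component of $A/AP$ of degree $-n_0$ is isomorphic to $R/\m$, so it generates a submodule that maps onto $V$. Extending this map to $A/AP$, we get a non-zero $w\in E(V)$ with $Pw=0$. By \eqref{prod}, $y^nx^n\notin P$. Hence $x^nw\neq0$ and $\ann_R(x^nw)=P_n$ for all $n\geq0$. Apply Proposition \ref{find}.

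\emph{Step 2: Proposition \ref{size} applies.} If $\ell=1$, then $\m$ has height one. Let $\ell\geq2$ and let $\n$ be a maximal ideal. For some $j$, the ideals $\n$ and $\m_j$ contain a common minimal prime. Any two points of an irreducible variety over the algebraic closure of $K$ lie on an irreducible curve \cite[\S6]{Mu}. Hence $\n\cap\m_j$ contains a prime of height $\ell-1$, and so a prime $P'$ of height one. Since $(P')^\dagger\subseteq\m^\dagger=0$, the prime $P'$ is not periodic. This proves the inequality.

\emph{Step 3: Faithfulness.} Let $V$ be infinite-dimensional. By Lemma \ref{verma} and symmetry, we can assume that $\ann_RV$ is contained in $\bigcap_{n\geq0}\m_n$. This ideal is stable, so it is zero. But by Lemma \ref{order}(b), every non-zero ideal of $A$ contains a regular element $y^mcx^m$ of $R$.
\end{proof}

The next lemma lets us treat torsion-free modules with no assumption on the size of $K$.

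\begin{lemma}\label{avoid}
Given a finite set $\mathcal P$ of primes of $R$, there is a non-unit of $R$ that lies in no $P_n$ with $P\in\mathcal P$ and $n\in\Z$.
\end{lemma}
\begin{proof}
By Noether normalization there is $t\in R$ such that $\phi(t)$ is a non-unit for every non-constant $\phi\in K[X]$. Take algebra generators for $R$ that include $t$, together with the finitely many scalars needed to express their images under $\sigma^{\pm1}$. These generate a subring $R_0$, finitely generated over $\Z$, with $\sigma(R_0)=R_0$. Let $K_P$ be the subfield of $\operatorname{Frac}(R/P)$ generated by the image of $R_0$. If $\phi(t)\in P_n$, then $\phi$ has a root in $K_P$, namely the image of $\sigma^{-n}(t)$. So it is enough to find $\phi$ with no root in any $K_P$.

The fields $K\cap K_P$ are finitely generated. If $K$ is not finitely generated, we take $\phi=X-\lambda$ with $\lambda\in K$ outside all of them. If $K$ is finitely generated, it has irreducible polynomials of arbitrarily large degree. Any one of large enough degree will do, since the algebraic closure of $K$ in $\operatorname{Frac}(R/P)$ is finite over $K$.
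\end{proof}

\begin{theorem}\label{tf}
Let $V$ be a simple $A$-module on which the regular elements of $R$ act injectively. Up to symmetry, $x$ acts injectively on $V$ and $A/\ann V=A'$. Moreover $\kappa(E(V))\geq\Kdim A-1$.
\end{theorem}
\begin{proof}
\emph{Step 1: The action of $x$.} The associated primes of $V$ are minimal, so $V$ is infinite-dimensional. If $V$ were both $x$-torsion and $y$-torsion, it would be finitely generated over $R$ and killed by powers of $x$ and $y$, contrary to Lemma \ref{PI}(b). So by symmetry we can assume that $x$ acts injectively. By Lemma \ref{order}, $V$ is an $A'$-module of finite rank.

The $A$-module $W=F\otimes_RV$ is an essential extension of $V$. On it $x$ is injective and semilinear, hence bijective, and $y$ acts as $ax^{-1}$. In particular every minimal prime of $R$ lies in the support of $V$.

\emph{Step 2: Generic finiteness.} Choose a finitely generated $R$-submodule $U$ of $V$ with $FU=W$, and a regular $c\in R$ with $cx^{\pm1}U\subseteq U$. Let $S$ be the multiplicative set generated by the $\sigma^n(c)$, and put $V'=S^{-1}U$. Then $x^{\pm1}V'\subseteq V'$, so $V'$ is an $A$-submodule of $W$, and it contains $V$. Therefore, for any prime $P$ disjoint from $S$, the localizations of $U$, $V$ and $V'$ at $P$ coincide. They are finitely generated and non-zero.

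\emph{Step 3: Only finitely many primes of height one are periodic, and all of these meet $S$.} If $P$ is such a prime, then $P^\dagger$ contains a regular element, so $P^\dagger V=V$. By Step 2 and Nakayama's lemma, $P$ meets $S$. Hence $P$ lies in the orbit of one of the finitely many primes minimal over $c$, and this orbit is finite.

\emph{Step 4: Conclusion.} Apply Lemma \ref{avoid} to the minimal primes of $R$ together with the primes minimal over $c$. We obtain a regular non-unit $g$. Let $P$ be a prime minimal over $g$. Then $P$ has height one and is disjoint from $S$, so it is not periodic by Step 3. Also $P^\dagger=0$, since a regular element lies in only finitely many primes of height one.

By Step 2, the localization at $P$ of $g^{-1}V'/V'\cong V'/gV'$ is non-zero and of finite length. So some $w\in W/V'$ has annihilator $P$. Since $x$ is bijective on $W/V'$, we have $\ann_R(x^nw)=P_n$ for all $n$. By Proposition \ref{find}, $F$ is a subfactor of $E(V)/V'$. If $\ell\geq2$, every maximal ideal contains infinitely many primes of height one, and hence a non-periodic one by Step 3. So Proposition \ref{size} gives the inequality.

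Finally, $\sigma$ has infinite order because $P$ is not periodic, and the elements $cx^m$ of Lemma \ref{order}(b) act injectively on $V$. So $V$ is faithful over $A'$.
\end{proof}

\section{A Positive Result.}

We return to arbitrary $R$. Let $V$ be a simple $A$-module, $I$ the largest stable ideal killing $V$, and $M$ a finitely generated essential extension of $V$. By Lemma \ref{types}, $R/I$ is $\sigma$-prime. We now put $\ell=\Kdim R/I$, and when $\ell\geq1$ the symbols $N$ and $A'$, and the notion of rank, refer to $R/I$.

\begin{lemma}\label{AR}
We have $I^kM=0$ for some $k$.
\end{lemma}
\begin{proof}
With $t$ a central indeterminate, $\bigoplus_kI^kAt^k$ is a generalized Weyl algebra over the Rees ring $R[It]$, so it is Noetherian. Hence the submodule $\bigoplus_k(V\cap I^kM)t^k$ of $\bigoplus_kI^kMt^k$ is finitely generated. It is killed by $It$, so $V\cap I^kM=0$ for large $k$.
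\end{proof}

\begin{theorem}\label{upper}
\begin{itemize}\item[{}]
\item[(a)] If $\ell=0$, or if $V$ is finite-dimensional and $a$ is not regular modulo $I$, then $M$ is finite-dimensional.
\item[(b)] If $\ell\geq1$, and either $a$ is regular modulo $I$ or $x$ acts injectively on $V$, then $\Kdim M<\Kdim A'$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{AR} we can assume that $I^k=0$.

(a) If $\ell=0$, then $R/I$ is a finite product of finite field extensions of $K$, and Lemma \ref{PI}(a) applies. Otherwise $V=V(\m)$ with $\m$ non-periodic, by Lemma \ref{types}. As $V$ is graded and finite-dimensional, $x$ and $y$ act nilpotently on it. Put $n=kN$. By \eqref{prod} and \eqref{nil} we have $x^ny^n=y^nx^n=0$. Hence for $m\geq n$,
\begin{equation}\label{almost}
Ax^m\subseteq x^{m-n}A,\qquad x^mA\subseteq Ax^{m-n}.
\end{equation}
The $x$-torsion submodule $M'$ of $M$ contains $V$ and is finitely generated. By the second inclusion in \eqref{almost}, $x^mM'=0$ for some $m$, and it follows that $M'\cap x^mM=0$. By the first inclusion, the submodule $Ax^{m+n}M$ meets $V$ trivially, so it is zero. By symmetry a power of $y$ also kills $M$. Apply Lemma \ref{PI}(b).

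(b) Let $M_j=\ann_M(I^j)$, so that $M_k=M$. If $x$ is injective on $V$, then it is injective on $M$, and also on each $M_{j+1}/M_j$ because $I^jx=xI^j$. So under either hypothesis these factors are $A'$-modules, by Lemma \ref{order}(a).

Over the prime Noetherian ring $A'$, an essential extension of a singular module is singular. So $M_1$ has finite rank by Lemma \ref{order}(c). If $b_1,\ldots,b_p$ generate $I^j$, the map $v\mapsto(b_1v,\ldots,b_pv)$ embeds $M_{j+1}/M_j$ in $M_1^p$ as an $R$-module. Thus each $M_{j+1}/M_j$ has finite rank, and so is singular. Its Krull dimension is therefore less than $\Kdim A'$ \cite[6.3.11]{MR}.
\end{proof}

\section{Generalized Weyl Algebras.}

\noindent{\bf Proof of Theorem \ref{formula}.}
Let $Q$ be an associated prime of $V$, so that $I=Q^\dagger$. Put $\bar A=A/IA$ and $\ell=\Kdim R/I$. The injective hull of $V$ over $\bar A$ embeds in $E(V)$, so the lower bounds of Section \ref{simple} are available. Part (b) is contained in Theorem \ref{upper}(a). If $\ell=0$, then $V$ is finite-dimensional, $\kappa(E(V))=0$ and $\Kdim\bar A=1$, as required. So let $\ell\geq1$.

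Suppose that $Q$ is periodic. Then it is minimal over $I$, so $V$ is infinite-dimensional. The elements of $V$ killed by a regular element of $R/I$ form a proper submodule, which must be zero. Up to symmetry, Theorems \ref{tf} and \ref{upper}(b) give $A/\ann V=A'$ and
$$\Kdim\bar A-1\leq\kappa(E(V))\leq\Kdim A'-1\leq\Kdim\bar A-1.$$

Otherwise $Q=\m$ is a non-periodic maximal ideal and $V=V(\m)$. If $a$ is regular modulo $I$, Theorem \ref{upper}(b) gives $\kappa(E(V))\leq\Kdim\bar A-1$. If the breaks of $\m$ are bounded on one side, then Theorem \ref{wt} shows that $a$ is regular modulo $I$ and that equality holds. The breaks are bounded on one side when $V$ is infinite-dimensional, by Lemma \ref{verma}, and in that case $\ann V=IA$ by Theorem \ref{wt}. They are also bounded in the situation of (c) when $\operatorname{char}K=0$, by Lemma \ref{SML}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
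The first assertion follows from Theorem \ref{formula}(a). Conversely, suppose that all primitive factors have Krull dimension at most one, but that $\kappa(E(V))>0$ for some simple module $V$. By Theorem \ref{formula} and its proof, $V=V(\m)$ with $\m$ non-periodic, $a$ is regular modulo $I=\m^\dagger$, and $\Kdim(A/IA)\geq2$. We can assume that $I=0$.

If the breaks of $\m$ are bounded on one side, then $V(\m_n)$ is infinite-dimensional for some $n$. It is faithful by Theorem \ref{wt}, a contradiction. So the breaks are unbounded on both sides, and this forces $\Kdim R\geq2$. By Lemma \ref{SML}, $K$ has positive characteristic. Also $K$ is not algebraic over a finite field. For in that case the ring $R_0$ in the proof of Lemma \ref{avoid} has finite image in $R/\m$, and so $\m$ is periodic.

It remains to consider uncountable $K$. Choose algebraically independent $t_1,t_2\in R$, and list the monomials in them as $b_1,b_2,\ldots$. We claim that the sequences $(\sigma^n(b_i)+\m)_{n\in\Z}$ are linearly independent over $R/\m$. Indeed, a non-zero polynomial over $R/\m$ divides a non-zero polynomial $\psi$ over $K$, and a dependence would give $\psi(t_1,t_2)\in\m^\dagger=0$. So for each $p$ there are integers $n_1,\ldots,n_p$ with
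$$\delta_p=\det\big(\sigma^{n_j}(b_i)\big)_{1\leq i,j\leq p}\notin\m.$$

The $\delta_p$ and the $\sigma^n(a)$ all lie outside any minimal prime contained in $\m$. Inverting them therefore gives a non-zero algebra of countable dimension, whose residue fields are algebraic over the uncountable field $K$. Hence some maximal ideal $\n$ of $R$ contains none of these elements. Then $\n$ has no breaks, and $t_1,t_2$ remain algebraically independent modulo $\n^\dagger$. Thus $\Kdim R/\n^\dagger\geq2$, the ideal $\n$ is not periodic, and $V(\n)$ is infinite-dimensional. By Theorems \ref{formula}(a) and \ref{BVO}, $A/\ann V(\n)$ has Krull dimension at least two, a contradiction. \qed

\section{Down-up Algebras.}

When $rs\neq0$, we have $L(f,r,s,\gamma)=R(\sigma,k)$ with $x=d$, $y=u$, $k=ud$ and
$$R=K[h,k],\qquad\sigma(h)=rh-\gamma,\qquad\sigma(k)=sk-f(h),$$
see \cite{CS}. We distinguish two cases.

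\emph{Case A: $r\neq1$ or $\gamma=0$.} After adding a constant to $h$, we can assume that $\gamma=0$.

\emph{Case B: $r=1$ and $\gamma\neq0$.} If $s\neq1$ or $\operatorname{char}K=0$, there is $g\in K[h]$ with $sg(h)-g(h-\gamma)=f(h)$. Then $k'=k-g(h)$ satisfies $\sigma(k')=sk'$. We can take $g$ constant if and only if $f\in(s-1)K$.

\medskip
\noindent{\bf Proof of Theorem \ref{gdu}.}
\emph{Step 1: If $r$ or $s$ is not a root of unity, then $(\diamond)$ fails.} By Theorems \ref{BVO} and \ref{wt} and Lemma \ref{SML}, it is enough to find an infinite orbit of points of $K^2$ of one of two kinds:
\begin{itemize}
\item[(i)] its closure is a union of lines, contains a periodic point, and has no component on which $k$ vanishes identically;
\item[(ii)] it is dense, and $\operatorname{char}K=0$.
\end{itemize}

In Case A with $s$ not a root of unity, the line $h=0$ is invariant and has a fixed point. Any other point of this line has an orbit of kind (i).

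In Case A with $s$ a root of unity, $r$ is not one. So there is $g\in hK[h]$ with $sg(h)-g(rh)=f(h)-f(0)$, and $k'=k-g(h)$ satisfies $\sigma(k')=sk'-f(0)$. If the map $\lambda\mapsto s\lambda-f(0)$ has finite order, choose $\lambda$ in the infinite field $K$ whose orbit avoids $0$. Then the point $(h,k')=(1,\lambda)$ has an orbit of kind (i). If the map has infinite order, then $\operatorname{char}K=0$, $s=1$ and $f(0)\neq0$. The points $(h,k')=(r^n,-nf(0))$ then form an orbit of kind (ii).

In Case B, $s$ is not a root of unity. The points $(h,k')=(-n\gamma,s^n)$ form an orbit of kind (ii) in characteristic zero, and of kind (i) otherwise.

\emph{Step 2: If $r^n=s^n=1$ with $n>0$, and \eqref{exc} does not hold, then $(\diamond)$ holds.} In positive characteristic $\sigma$ has finite order, and Lemma \ref{PI}(a) applies. So let $\operatorname{char}K=0$. Put $(t,v)=(h,k)$ in Case A and $(t,v)=(k',h)$ in Case B. Then $R=K[t,v]$, the element $t^n$ is central, $\sigma^n(t)=t$ and $\sigma^n(v)-v\in K[t]$.

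Let $V$ be simple, with $I$ as in Theorem \ref{formula}. Being an iterated Ore extension, $L(f,r,s,\gamma)$ satisfies the Nullstellensatz \cite[9.4.21]{MR}, so $I\cap K[t]\neq0$. By Theorem \ref{upper}(a) we can assume that $\Kdim R/I=1$. Then $R/I$ is a product of rings $K_i[v]$, where the $K_i$ are finite field extensions of $K$. The factors are permuted transitively by $\sigma$, and $\sigma^n$ acts on each by a translation.

These translations are non-zero. Otherwise $V$ would be finite-dimensional by Lemma \ref{PI}(a), with a periodic associated prime, and $R/I$ would be Artinian. Hence $R/I$ has no periodic maximal ideal. Moreover $k$ is regular modulo $I$: in Case A we have $k=v$, and in Case B we have $k=t+g(v)$ with $g$ non-constant. Theorems \ref{BVO} and \ref{formula} now give $\kappa(E(V))=0$.

\emph{Step 3: If $s$ is a root of unity and \eqref{exc} holds, then $(\diamond)$ fails.} We are in Case B with $g$ constant, so the prime $kR$ is periodic. Put $I=(kR)^\dagger$. As in Step 2, $R/I$ has no periodic maximal ideal, and so it has no non-zero proper stable ideal. With the action of Section \ref{quot}, $V=R/I$ is therefore an infinite-dimensional simple module. Since $k$ is not regular modulo $I$, every maximal ideal of $R/I$ has infinitely many breaks. Theorems \ref{BVO} and \ref{formula}(a) give $\kappa(E(V))=1$. \qed

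\begin{example}\label{trivial}
Let $A=A(r+s,-rs,\gamma)$, where $\operatorname{char}K=0$, $\gamma\neq0$, and $r,s\in K^*$ are multiplicatively independent. Then $R=K[w_1,w_2]$, where
$$w_1=du-sud+\frac{\gamma}{r-1},\qquad w_2=du-rud+\frac{\gamma}{s-1},$$
and $\sigma(w_1)=rw_1$, $\sigma(w_2)=sw_2$. Every non-zero stable ideal contains a monomial in $w_1,w_2$. Both of these act as non-zero scalars on the trivial module $V=A/(d,u)$, so $I=0$. The maximal ideal $(w_1,w_2)$ is stable, so $\Kdim A=3$. By Theorem \ref{formula}(c), the one-dimensional module $V$ has a cyclic essential extension of Krull dimension two. By Theorem \ref{formula}(a), so does every faithful simple $A$-module.
\end{example}

\begin{thebibliography}{99}
\bibitem{Ba} V.V. Bavula, \emph{Generalized Weyl algebras and their representations}, St. Petersburg Math. J. 4 (1993), 71--92.
\bibitem{BVO} V. Bavula and F. Van Oystaeyen, \emph{Krull dimension of generalized Weyl algebras and iterated skew polynomial rings: commutative coefficients}, J. Algebra 208 (1998), 1--34.
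\bibitem{Be} J.P. Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. 73 (2006), 367--379.
\bibitem{BL} J.P. Bell and J.C. Lagarias, \emph{A Skolem--Mahler--Lech theorem for iterated automorphisms of $K$-algebras}, Canad. J. Math. 67 (2015); arXiv:1312.5305.
\bibitem{BR} G. Benkart and T. Roby, \emph{Down-up algebras}, J. Algebra 209 (1998), 305--344.
\bibitem{BCM1} K. Brown, P.A.A.B. Carvalho and J. Matczuk, \emph{Simple modules and their essential extensions for skew polynomial rings}, Math. Z. 291 (2019); arXiv:1705.06596.
\bibitem{BCM2} K. Brown, P.A.A.B. Carvalho and J. Matczuk, \emph{Property $(\diamond)$ for Ore extensions of small Krull dimension}, arXiv:2403.09239.
\bibitem{CLP} P.A.A.B. Carvalho, C. Lomp and D. Pusat-Yilmaz, \emph{Injective modules over down-up algebras}, Glasgow Math. J. 52A (2010), 53--59.
\bibitem{CM} P.A.A.B. Carvalho and I.M. Musson, \emph{Monolithic modules over Noetherian rings}, Glasgow Math. J. 53 (2011); arXiv:1001.1466.
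\bibitem{CS} T. Cassidy and B. Shelton, \emph{Basic properties of generalized down-up algebras}, J. Algebra 279 (2004), 402--421.
\bibitem{D} R.P. Dahlberg, \emph{Injective hulls of simple $\mathfrak{sl}(2,\mathbb{C})$ modules are locally Artinian}, Proc. Amer. Math. Soc. 107 (1989), 35--37.
\bibitem{H} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. 9 (1959), 595--622.
\bibitem{J} A.V. Jategaonkar, \emph{Jacobson's conjecture and modules over fully bounded Noetherian rings}, J. Algebra 30 (1974), 103--121.
\bibitem{KMP} E. Kirkman, I.M. Musson and D.S. Passman, \emph{Noetherian down-up algebras}, Proc. Amer. Math. Soc. 127 (1999), 3161--3167.
\bibitem{MR} J.C. McConnell and J.C. Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.
\bibitem{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
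\bibitem{M1} I.M. Musson, \emph{Some examples of modules over Noetherian rings}, Glasgow Math. J. 23 (1982), 9--13.
\bibitem{M2} I.M. Musson, \emph{Finitely generated, non-artinian monolithic modules}, Contemp. Math. 562 (2012); arXiv:1104.1366.
\end{thebibliography}

\end{document}
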